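\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption (H)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the $\sigma$-antithetic MLMC method]{A short proof of the limit theorems for the $\sigma$-antithetic multilevel Monte Carlo method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the functional limit theorem of Ben Alaya, Kebaier and Ngo for the two errors of the $\sigma$-antithetic Milstein scheme without L\'evy area. The Brownian motion, the coarse scheme and the two normalized errors together form a homogeneous Markov chain. A Taylor expansion of one transition gives its drift and covariance, and the classical diffusion approximation theorem then gives the joint stable limit. No strong rate of convergence and no limit theorem for stochastic integrals is needed. The same expansion yields the central limit theorem for the multilevel estimator. We also correct one coefficient in the 2020 statement of the limit.
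\end{abstract}

\section{Introduction}

The multilevel Monte Carlo (MLMC) method of Giles \cite{Gil} estimates $\E\varphi(X_1)$, for a diffusion $X$, by adding corrections computed on finer and finer grids. Central limit theorems for it were obtained by Ben Alaya and Kebaier \cite{BK}, Giorgi, Lemaire and Pag\`es \cite{GLP}, and Hoel and Krumscheid \cite{HK}, among others. Giles and Szpruch \cite{GS} showed that the corrections can have second order variance without any simulation of L\'evy areas: one averages the fine Milstein scheme with a copy in which the two fine increments of each coarse step are exchanged. Ben Alaya, Kebaier and Ngo \cite{BKN} extended the construction to $m\ge2$ increments, taken in reverse order. Their main theorem is the stable convergence of
\begin{equation}\label{eq:couple}
\Big(\sqrt n\,(X^{nm}-X^{nm,\sigma}),\ n\big(\tfrac12(X^{nm}+X^{nm,\sigma})-X^n\big)\Big),
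\end{equation}
where $X^n$, $X^{nm}$ and $X^{nm,\sigma}$ are the coarse, fine and reversed fine schemes. From it they deduce a central limit theorem for the estimator.

The proof in \cite{BKN}, which is the only one we know, follows the method of Jacod and Protter \cite{JP}. The errors are expanded along the whole trajectory, and several families of remainders are bounded in $L^p$ by means of strong error estimates. The leading triangular arrays are treated with Jacod's theorem \cite{Jac}. The convergence is then carried through stochastic integrals and linear equations, for the first error and afterwards for the second. Related error distributions are studied in \cite{Yan,AJC}. Jin \cite{Jin} uses one-step expansions to replace an implicit scheme by an explicit one, and then also applies Jacod's theorem.

Here we take the normalized errors as \emph{state variables}. Together with the Brownian motion and the coarse scheme, the couple \eqref{eq:couple} is a homogeneous Markov chain. By the theorem of Stroock and Varadhan \cite{SV}, its limit is determined by the mean and covariance of a single transition, started from a deterministic point in a compact set. Consequently no remainder has to be summed over time, no a priori bound on the errors is required, and both errors converge at once. The convergence is stable because the Brownian motion is a coordinate of the chain. What is left is one third order Taylor expansion and one Gaussian covariance computation. Moment bounds enter only in the central limit theorem, and they follow from the same expansion.

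The two theorems, and the noises $\zeta_1,\zeta_2,\zeta_3$ used below, are due to \cite{BKN}. The sign change of the discrete L\'evy area under reversal, and the second difference identity behind Lemma \ref{lem:diff}, come from \cite[Lemma 4.7, Corollary 4.8 and Lemma 2.2]{GS}. Diffusion approximation of Markov chains is classical \cite{Kus,SV,EK}, as is its use for rescaled errors in stochastic approximation. Treating a local error and its mean at different orders goes back to Milstein, see \cite{MT}. Our contribution is the reduction of the problem to one transition, and the proof that results. No result of \cite{BKN} or \cite{GS} is used in it.

Section 2 sets up the framework. Section 3 states the two theorems and derives them from the one-step results of Sections 4 and 5. Appendix \ref{app:mom} contains the moment bounds, and Appendix \ref{app:tools} states the two classical limit theorems that we use.

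\section{General framework}

\subsection{Milstein scheme without L\'evy area}
Let $W$ be a $q$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, let $x_0\in\R^d$, and let $X$ solve
\begin{equation}\label{eq:X}
dX_t=f(X_t)\,dt+\sum_a g_a(X_t)\,dW^a_t,\qquad X_0=x_0,\quad t\in[0,1],
\end{equation}
where $f,g_1,\dots,g_q:\R^d\to\R^d$.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item The integer $m\ge2$ is fixed and $\kappa=\frac{m-1}{2m}$. The indices $a,b,c$ run over $\{1,\dots,q\}$, and $k,l,r$ over $\{1,\dots,m\}$.
\item We write $\psi'$ and $\psi''$ for the first two differentials of $\psi$. Thus $\psi'f$ is the function $x\mapsto\psi'(x)f(x)$. The generator of $X$ acts componentwise by
\[
\cL\psi=\psi'f+\tfrac12\sum_a\psi''(g_a,g_a).
\]
\item We put $h_{ab}=\frac12g_a'g_b$, and $H[A]=\sum_{a,b}A^{ab}h_{ab}$ for a $q\times q$ matrix $A$. The identity matrix is $I$.
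\item We put $\eta_n(t)=[nt]/n$, $\delta W_{ik}=W_{\frac{m(i-1)+k}{nm}}-W_{\frac{m(i-1)+k-1}{nm}}$ and $\Delta W_i=\sum_k\delta W_{ik}$.
\end{itemize}
A step of length $\tau$ with Brownian increment $z$ is the map
\[
\Phi_{\tau,z}=\id+\tau f+\sum_az^ag_a+H[z\otimes z-\tau I].
\]
The scheme with $n$ steps is given by $X^n_0=x_0$ and $X^n_{i/n}=\Phi_{1/n,\Delta W_i}(X^n_{(i-1)/n})$.

\subsection{Settings}
The following hypothesis is in force throughout.
\begin{assumption}
The functions $f$ and $g_a$ are of class $\mathcal C^3$, with bounded derivatives of orders $1$, $2$ and $3$. The derivatives of orders $1$ and $2$ of the $h_{ab}$ are bounded.
\end{assumption}
In particular $f$, $g_a$ and $h_{ab}$ grow at most linearly. Assumption (H) is implied by the assumption (H$_{f,g}$) of \cite{BKN}, whose non-commutativity clause we do not need.

\section{Main results}

\noindent\textbf{The $\sigma$-antithetic scheme.}
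On the $i$-th coarse interval, the fine scheme $X^{nm}$ applies the maps $\Phi_{1/(nm),\delta W_{ik}}$ in the order $k=1,\dots,m$. Its antithetic version $X^{nm,\sigma}$, where $\sigma(k)=m-k+1$, applies them in the order $k=m,\dots,1$. Both start from $x_0$, and they have the same law. The errors of interest are
\[
U^n_t=X^{nm}_{\eta_n(t)}-X^{nm,\sigma}_{\eta_n(t)},\qquad
V^n_t=\tfrac12\big(X^{nm}_{\eta_n(t)}+X^{nm,\sigma}_{\eta_n(t)}\big)-X^n_{\eta_n(t)}.
\]

\subsection{Functional limit theorem for the errors}
On a product extension $(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbb P})$, let $Z_1,Z_2,Z_3$ be centered Brownian motions with values in $\R^{q^3},\R^{q^2},\R^{q^3}$. They are independent of each other and of $\mathcal F$, and their covariances are
\begin{equation}\label{eq:cov}
\begin{aligned}
\tilde\E\,Z_{1,t}^{abc}Z_{1,t}^{\bar a\bar b\bar c}
&=\tfrac{m-1}{m^2}\,(\delta_{a\bar a}\delta_{b\bar b}+\delta_{a\bar b}\delta_{b\bar a})\,\delta_{c\bar c}\;t,\\
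\tilde\E\,Z_{2,t}^{ab}Z_{2,t}^{\bar a\bar b}
&=\tfrac{m-1}{m}\,(\delta_{a\bar a}\delta_{b\bar b}-\delta_{a\bar b}\delta_{b\bar a})\;t,\\
\tilde\E\,Z_{3,t}^{abc}Z_{3,t}^{\bar a\bar b\bar c}
&=\tfrac{(m-1)(m-2)}{3m^2}\,(\delta_{a\bar a}\delta_{c\bar c}+\delta_{a\bar c}\delta_{c\bar a})\,\delta_{b\bar b}\;t.
\end{aligned}
\end{equation}
These are the processes $Z_1,Z_2,Z_3$ of \cite{BKN}. Set
\[
K_{abc}=\tfrac12\big(g_c'h_{ab}+h_{ab}'g_c+\tfrac12g_c''(g_a,g_b)\big).
\]

\begin{theorem}\label{thm:main}
Under (H), as $n\to\infty$,
\[
(X^n_{\eta_n},\sqrt n\,U^n,nV^n)\stackrel{\rm stably}{\Longrightarrow}(X,U,V)
\]
in the Skorokhod space $\mathbb D([0,1],\R^{3d})$. Here $U_0=V_0=0$ and, with all coefficients evaluated at $X_t$,
\begin{align}
dU_t={}&f'U_t\,dt+\sum_cg_c'U_t\,dW^c_t-2\sum_{a,b}h_{ab}\,dZ^{ab}_{2,t},\label{eq:U}\\
dV_t={}&\Big(f'V_t+\tfrac18f''(U_t,U_t)+\kappa\cL f\Big)dt\notag\\
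&+\sum_c\Big(g_c'V_t+\tfrac18g_c''(U_t,U_t)+\kappa(\cL g_c+f'g_c)\Big)dW^c_t\label{eq:V}\\
&+\sum_{a,b,c}K_{abc}\,dZ^{abc}_{1,t}-\tfrac12\sum_{a,b}h_{ab}'U_t\,dZ^{ab}_{2,t}+\sum_{a,b,c}h_{ab}'g_c\,dZ^{abc}_{3,t}.\notag
\end{align}
\end{theorem}

\begin{proof}
Put $\Theta=(W,X,U,V)$ and $\mathbf Z=(W,Z_1,Z_2,Z_3)$, and let $\Gamma$ be the covariance matrix of $\mathbf Z_1$. Equations \eqref{eq:X}, \eqref{eq:U} and \eqref{eq:V}, together with $dW=dW$, form a system
\begin{equation}\label{eq:Theta}
d\Theta_t=\beta(\Theta_t)\,dt+\Sigma(\Theta_t)\,d\mathbf Z_t,
\end{equation}
which defines $\beta$ and $\Sigma$. These coefficients are $\mathcal C^1$ by (H), so pathwise uniqueness holds. From any starting point there is a global strong solution. Indeed, $X$ solves a Lipschitz equation, and then $U$ and $V$ solve in turn linear equations with bounded coefficients and continuous forcing terms. The martingale problem with drift $\beta$ and diffusion matrix $\Sigma\Gamma\Sigma^\top$ is therefore well posed \cite[Sections 5.3 and 5.4]{KS}.

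By Section \ref{sec:chain}, the sequence
\[
\Theta^n_i=\big(W_{i/n},\,X^n_{i/n},\,\sqrt n\,U^n_{i/n},\,nV^n_{i/n}\big)
\]
is a homogeneous Markov chain started at $(0,x_0,0,0)$. Let $\hat\theta$ be its position after one step from $\theta$. Proposition \ref{prop:step} shows that, locally uniformly in $\theta$,
\[
n\E(\hat\theta-\theta)\to\beta(\theta),\qquad
n\E(\hat\theta-\theta)(\hat\theta-\theta)^\top\to(\Sigma\Gamma\Sigma^\top)(\theta),\qquad
n\E|\hat\theta-\theta|^4\to0.
\]
Theorem \ref{thm:SV} gives $(\Theta^n_{[nt]})_{t\le1}\Rightarrow\Theta$.

It remains to check stability. Write $S^n=(X^n_{\eta_n},\sqrt nU^n,nV^n)$ and $S=(X,U,V)$. Since $W_{\eta_n}\to W$ uniformly, almost surely, we have
\[
\E[\chi(W)\Psi(S^n)]\longrightarrow\tilde\E[\chi(W)\Psi(S)]
\]
for bounded continuous $\chi$ and $\Psi$. By density in $L^1$ of the law of $W$, this extends to bounded measurable $\chi$. Given a bounded $\mathcal F$-measurable $\Lambda$, take $\chi(W)=\E[\Lambda\,|\,W]$. The two sides are then $\E[\Lambda\Psi(S^n)]$ and $\tilde\E[\Lambda\Psi(S)]$, because $S^n$ is a function of $W$, while $S$ is a function of $W$ and of processes independent of $\mathcal F$.
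\end{proof}

\begin{remark}
Since $h_{ab}'g_c=\frac12g_a'g_b'g_c+\frac12g_a''(g_b,g_c)$, equations \eqref{eq:U} and \eqref{eq:V} are those of \cite[Theorem 3.2]{BKN}, up to two slips in the February 2020 version, which is the one we consulted. First, a free index $j''$ in an integral against $Z_3$ should be $j'$. Second, the matrix $I_q^0$ in the drift is printed there as the matrix of ones. It should be the identity, as Lemmas 5.1 and 5.2 of that paper also indicate.

The second correction is necessary. Take $x_0=0$ and
\[
X^1=W^1-W^2,\qquad dX^2=\cos(X^1)\,dt,\qquad dX^3=\sin(X^1)\,dW^1,
\]
so that $h_{12}\ne h_{21}$. The second coordinate of $X^n_1$ has mean
\[
\frac1n\sum_{i=0}^{n-1}e^{-i/n}=(1-e^{-1})\Big(1+\frac1{2n}+O(n^{-2})\Big).
\]
Hence the mean of the second coordinate of $nV^n_1$ tends to $-\kappa(1-e^{-1})$. By Proposition \ref{prop:mom}, this must be the mean of the limit, and \eqref{eq:V} gives this value. The matrix of ones would give $0$, because $f''(g_1+g_2,g_1+g_2)=0$.
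\end{remark}

\subsection{Central limit theorem}
For $\varphi:\R^d\to\R$, set
\[
Y_n=\tfrac12\big(\varphi(X^{nm}_1)+\varphi(X^{nm,\sigma}_1)\big)-\varphi(X^n_1).
\]
For $n=m^L$, the $\sigma$-antithetic MLMC estimator is
\[
\hat{\mathcal Q}_n=\frac1{N_0}\sum_{j=1}^{N_0}\varphi(X^1_{1,j})+\sum_{\ell=1}^L\frac1{N_\ell}\sum_{j=1}^{N_\ell}Y_{m^{\ell-1},j},
\]
where $j$ labels copies and all copies are independent. By telescoping, $\E\hat{\mathcal Q}_n=\E\varphi(X^n_1)$. As in \cite{BK,BKN}, take positive weights $(a_\ell)_{\ell\ge0}$ such that
\begin{equation}\label{W}\tag{W}
A_L:=\sum_{\ell=1}^La_\ell\to\infty,\qquad \sum_{\ell=1}^L(a_\ell/A_L)^{p/2}\to0\quad\text{for some }p>2,
\end{equation}
and, for $\alpha\in[1/2,1]$, put
\[
N_\ell^*=\frac{n^{2\alpha}A_L}{m^{2(\ell-1)}a_\ell},\qquad 0\le\ell\le L.
\]
The sample sizes $N_\ell$ are positive integers with $\max_{\ell\le L}|N_\ell/N^*_\ell-1|\to0$. This covers the choice $N_\ell=N^*_\ell$ of \cite{BKN}, where these numbers are treated as integers. For $\alpha=1$ it also covers $N_\ell=\lceil N^*_\ell\rceil$, since then $\min_\ell N^*_\ell\to\infty$ by \eqref{W}.

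\begin{theorem}\label{thm:clt}
Assume (H) and \eqref{W}. Let $\varphi\in\mathcal C^2(\R^d,\R)$ have bounded second derivatives, and suppose that $n^\alpha(\E\varphi(X^n_1)-\E\varphi(X_1))\to C_\varphi(\alpha)$. Then
\[
n^\alpha\big(\hat{\mathcal Q}_n-\E\varphi(X_1)\big)\Rightarrow\mathcal N\big(C_\varphi(\alpha),\mathcal V\big),
\]
where $\mathcal V$ is the variance of $\Xi=\varphi'(X_1)V_1+\frac18\varphi''(X_1)(U_1,U_1)$.
\end{theorem}

\begin{proof}
In the notation of Lemma \ref{lem:diff}, $nY_n$ is the value of $D_2\varphi$ at $(X^n_1,\sqrt nU^n_1,nV^n_1)$. That lemma and Theorem \ref{thm:main} give $nY_n\Rightarrow\Xi$. Formula \eqref{eq:D2} gives $|D_2\varphi|\le C(1+|x|+|u|+|v|)^2$, so $nY_n$ is bounded in every $L^p$ by Proposition \ref{prop:mom}. Hence $\Var(nY_n)\to\mathcal V$.

Now $n^\alpha(\hat{\mathcal Q}_n-\E\hat{\mathcal Q}_n)$ is a sum of independent centered variables, one for each sample. Level $0$ has variance $O(1/A_L)$ and can be dropped. By the Toeplitz lemma, the total variance of the other levels is
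\[
\sum_{\ell=1}^L\frac{n^{2\alpha}}{N_\ell}\Var(Y_{m^{\ell-1}})
=\frac{1+o(1)}{A_L}\sum_{\ell=1}^La_\ell\Var(m^{\ell-1}Y_{m^{\ell-1}})\longrightarrow\mathcal V.
\]
Since $N_\ell\ge1$, the sum of the $p$-th absolute moments is at most
\[
C\sum_{\ell=1}^LN_\ell\Big(\frac{n^\alpha}{N_\ell\,m^{\ell-1}}\Big)^p
\le C\sum_{\ell=1}^L\Big(\frac{n^{2\alpha}}{N_\ell\,m^{2(\ell-1)}}\Big)^{p/2}
\le C\sum_{\ell=1}^L\Big(\frac{a_\ell}{A_L}\Big)^{p/2}\longrightarrow0.
\]
We conclude by Theorem \ref{thm:lyap} and the hypothesis on the bias.
\end{proof}

\section{Expansion of the $\sigma$-antithetic scheme}

\subsection{Expansion of one coarse step}
Put $\eps=n^{-1/2}$ and fix a coarse interval $i$. The vectors $w_k=\delta W_{ik}/\eps$ are independent with law $\mathcal N(0,I/m)$, which does not depend on $n$ or $i$. Let $w=(w_1,\dots,w_m)$ and $Q_k=w_k\otimes w_k-I/m$, and define
\begin{equation}\label{eq:noise}
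\begin{aligned}
s&=\sum_kw_k,&\zeta_1&=\sum_{l\ne k}Q_l\otimes w_k,\\
\zeta_2&=\sum_{l<k}(w_l\otimes w_k-w_k\otimes w_l),\qquad&
\zeta_3&=\sum_{r<l<k}(w_k\otimes w_l\otimes w_r+w_r\otimes w_l\otimes w_k).
\end{aligned}
\end{equation}
Introduce the random vector fields
\[
G_k=\sum_aw_k^ag_a,\qquad P_k=\frac fm+H[Q_k],\qquad G=\sum_as^ag_a,\qquad P=f+H[s\otimes s-I].
\]
The coarse step is $F^0=\id+\eps G+\eps^2P$. The fine steps are $\id+\eps G_k+\eps^2P_k$. We write $F^+$ for their composition in the order $k=1,\dots,m$, and $F^-$ for their composition in the reverse order.

At a deterministic point $y$, the symbol $O(\eps^j)$ denotes a quantity bounded by $C\eps^j(1+|y|+|w|)^\nu$, with constants $C,\nu$ depending only on $f$, $g$ and $m$. After taking the expectation in $w$, the same bound holds without $|w|$.

\begin{lemma}\label{lem:block}
We have
\begin{align}
F^\pm&=F^0\mp\eps^2H[\zeta_2]+\eps^3T^\pm+O(\eps^4),\label{eq:F}\\
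\E F^\pm&=\id+\eps^2f+\eps^4\kappa\cL f+O(\eps^5),\qquad \E F^0=\id+\eps^2f.\label{eq:EF}
\end{align}
Here $T^\pm$ are cubic polynomials in $w$ that do not depend on $\eps$, and their coefficients are continuous functions of $y$ with polynomial growth. Their average $T=\frac12(T^++T^-)$ is
\begin{equation}\label{eq:T}
T=\kappa\sum_c(\cL g_c+f'g_c)\,s^c+\sum_{a,b,c}K_{abc}\,\zeta_1^{abc}+\sum_{a,b,c}h_{ab}'g_c\,\zeta_3^{abc}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0=y$ and $y_k=y_{k-1}+\eps G_k(y_{k-1})+\eps^2P_k(y_{k-1})$, so that $F^+(y)=y_m$. Fields written without an argument are evaluated at $y$.

\emph{Step 1: expansion.} By linear growth, $e_k:=y_{k-1}-y=O(\eps)$. Taylor's formula and (H) give
\begin{equation}\label{eq:tay}
y_k-y_{k-1}=\eps\big(G_k+G_k'e_k+\tfrac12G_k''(e_k,e_k)\big)+\eps^2\big(P_k+P_k'e_k\big)+O(\eps^4).
\end{equation}
Summing over the earlier steps yields $e_k=\eps\sum_{l<k}G_l+O(\eps^2)$. Inserting this in \eqref{eq:tay} and summing again yields
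\[
e_k=\eps\sum_{l<k}G_l+\eps^2\sum_{l<k}\Big(P_l+\sum_{r<l}G_l'G_r\Big)+O(\eps^3).
\]
One more insertion gives
\[
F^+=\id+\eps G+\eps^2\Big(\sum_kP_k+\sum_{l<k}G_k'G_l\Big)+\eps^3T^++O(\eps^4),
\]
where
\begin{equation}\label{eq:Tplus}
T^+=\sum_{l<k}\Big(G_k'P_l+P_k'G_l+\tfrac12G_k''(G_l,G_l)\Big)+\sum_{r<l<k}\Big(G_k'G_l'G_r+G_k''(G_l,G_r)\Big).
\end{equation}
As $G_k'G_l=2H[w_k\otimes w_l]$, the coefficient of $\eps^2$ equals
\[
f+H\Big[\sum_kw_k\otimes w_k+2\sum_{l<k}w_k\otimes w_l-I\Big]=f+H[s\otimes s-\zeta_2-I]=P-H[\zeta_2].
\]
This is \eqref{eq:F} for $F^+$. Reversing the order of the $w_k$ preserves $s$, changes $\zeta_2$ into $-\zeta_2$, and reverses the inequalities in \eqref{eq:Tplus}. This gives \eqref{eq:F} for $F^-$.

\emph{Step 2: the average.} The summand of the triple sum in \eqref{eq:Tplus} is
\[
(G_k'G_l)'G_r=2\sum_{a,b,c}h_{ab}'g_c\,w_k^aw_l^bw_r^c.
\]
The triple sums of $T^+$ and $T^-$ therefore average to the last term of \eqref{eq:T}. The double sums average to a sum over all $l\ne k$, in which we may exchange $k$ and $l$ in the term $P_k'G_l$. Using $w_l^aw_l^b=Q_l^{ab}+\delta_{ab}/m$, we obtain
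\[
\frac12\sum_{l\ne k}\Big(G_k'P_l+P_l'G_k+\tfrac12G_k''(G_l,G_l)\Big)
=\sum_{l\ne k}\sum_cw_k^c\Big(\frac{\cL g_c+f'g_c}{2m}+\sum_{a,b}K_{abc}Q_l^{ab}\Big).
\]
Since $\sum_{l\ne k}w_k=(m-1)s$, these are the first two terms of \eqref{eq:T}.

\emph{Step 3: the mean.} The formula for $\E F^0$ is immediate. As $w_k$ is independent of $y_{k-1}$, and $w_k$ and $Q_k$ are centered, we have the exact identity
\begin{equation}\label{eq:mean}
\E(y_k-y_{k-1})=\frac{\eps^2}m\,\E f(y_{k-1}).
\end{equation}
From \eqref{eq:mean} and from $e_k=\eps\sum_{l<k}G_l+O(\eps^2)$, respectively,
\[
\E e_k=\eps^2\,\frac{k-1}m\,f+O(\eps^3),\qquad
\E[e_k\otimes e_k]=\eps^2\,\frac{k-1}m\sum_ag_a\otimes g_a+O(\eps^3).
\]
Taylor's formula then gives $\E f(y_{k-1})=f+\eps^2\frac{k-1}m\cL f+O(\eps^3)$. Summing \eqref{eq:mean} over $k$ proves \eqref{eq:EF}, because $\sum_k(k-1)/m^2=\kappa$ and $F^-(y)$ has the same law as $F^+(y)$.
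\end{proof}

\subsection{The errors as a Markov chain}\label{sec:chain}
If $\Theta^n_{i-1}=\theta=(z,x,u,v)$, then at time $(i-1)/n$ the fine scheme and its antithetic version are at $x^+$ and $x^-$, where
\[
x^\pm=x+\eps^2v\pm\tfrac12\eps u.
\]
Hence $\Theta^n_i=\hat\theta=(\hat z,\hat x,\hat u,\hat v)$, with $\hat z=z+\eps s$, $\hat x=F^0(x)$ and
\begin{equation}\label{eq:chain}
\hat u=\frac{F^+(x^+)-F^-(x^-)}\eps,\qquad
\hat v=\frac1{\eps^2}\Big(\frac{F^+(x^+)+F^-(x^-)}2-F^0(x)\Big).
\end{equation}
As $w$ is independent of the past and has a fixed law, these formulas define a homogeneous Markov chain on $\R^{q+3d}$, for any starting point and any number of steps. They involve two difference quotients,
\[
D_1\psi=\frac{\psi(x^+)-\psi(x^-)}\eps,\qquad
D_2\psi=\frac1{\eps^2}\Big(\frac{\psi(x^+)+\psi(x^-)}2-\psi(x)\Big).
\]

\begin{lemma}\label{lem:diff}
Let $\psi$ be of class $\mathcal C^2$. As $\eps\to0$, locally uniformly in $(x,u,v)$,
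\[
D_1\psi\to\psi'(x)u,\qquad D_2\psi\to\psi'(x)v+\tfrac18\psi''(x)(u,u).
\]
If $\psi'$ and $\psi''$ are bounded, then $|D_1\psi|\le C|u|$ and $|D_2\psi|\le C(|v|+|u|^2)$.
\end{lemma}

\begin{proof}
With $x_t=x+\eps^2v+\frac12t\eps u$, we have $D_1\psi=\frac12\int_{-1}^1\psi'(x_t)u\,dt$ and
\begin{equation}\label{eq:D2}
D_2\psi=\int_0^1\psi'(x+t\eps^2v)v\,dt+\frac18\int_{-1}^1(1-|t|)\,\psi''(x_t)(u,u)\,dt.
\end{equation}
All the assertions follow from these two formulas.
\end{proof}

Substitute \eqref{eq:F} in \eqref{eq:chain}, and note that $D_1\id=u$ and $D_2\id=v$. This gives
\begin{align}
\frac{\hat u-u}\eps&=D_1G+\eps D_1P-H[\zeta_2](x^+)-H[\zeta_2](x^-)+O(\eps),\label{eq:du}\\
\frac{\hat v-v}\eps&=D_2G+\eps D_2P-\tfrac12D_1H[\zeta_2]+\tfrac12\big(T^+(x^+)+T^-(x^-)\big)+O(\eps).\label{eq:dv}
\end{align}
Substituting \eqref{eq:EF} instead gives
\begin{equation}\label{eq:Eduv}
\frac{\E\hat u-u}{\eps^2}=D_1f+O(\eps),\qquad
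\frac{\E\hat v-v}{\eps^2}=D_2f+\frac\kappa2\big(\cL f(x^+)+\cL f(x^-)\big)+O(\eps).
\end{equation}
In these formulas, $|y|$ is replaced by $|x^+|+|x^-|$ in the definition of $O(\eps)$.

\section{Asymptotic behavior of the main terms}

\begin{lemma}\label{lem:cov}
The vector $\xi=(s,\zeta_1,\zeta_2,\zeta_3)$ is centered, and its covariance matrix is $\Gamma$.
\end{lemma}

\begin{proof}
Every entry of $\xi$ is a linear combination of products $\prod_k\pi_k$, where $\pi_k$ is of one of three kinds: the constant $1$, an entry of $w_k$, or an entry of $Q_k$. Factors of different kinds are orthogonal in $L^2$, since $Q_k$ is centered and odd Gaussian moments vanish. By independence, two products are orthogonal unless their factors have the same kind for every $k$. Thus all the summands of the four sums in \eqref{eq:noise} are centered and pairwise uncorrelated.

We have $\E w_k^aw_k^{\bar a}=\delta_{a\bar a}/m$ and $\E Q_k^{ab}Q_k^{\bar a\bar b}=(\delta_{a\bar a}\delta_{b\bar b}+\delta_{a\bar b}\delta_{b\bar a})/m^2$. So $s$ has covariance $I$. A summand of $\zeta_1$, $\zeta_2$ or $\zeta_3$ has as covariance the corresponding Kronecker expression in \eqref{eq:cov}, multiplied by $m^{-3}$, $2m^{-2}$ or $2m^{-3}$. The numbers of summands are $m(m-1)$, $\binom m2$ and $\binom m3$, which gives the constants in \eqref{eq:cov}.
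\end{proof}

\begin{proposition}\label{prop:step}
As $\eps\to0$, locally uniformly in $\theta$,
\[
\eps^{-2}\,\E(\hat\theta-\theta)\to\beta(\theta),\qquad
\E\big|\eps^{-1}(\hat\theta-\theta)-\Sigma(\theta)\xi\big|^4\to0.
\]
Consequently $\eps^{-2}\,\E(\hat\theta-\theta)(\hat\theta-\theta)^\top\to(\Sigma\Gamma\Sigma^\top)(\theta)$ and $\eps^{-2}\,\E|\hat\theta-\theta|^4\to0$, locally uniformly.
\end{proposition}

\begin{proof}
By \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:T}, the coefficients of \eqref{eq:Theta} are
\begin{align*}
\beta(\theta)&=\big(0,\ f,\ f'u,\ f'v+\tfrac18f''(u,u)+\kappa\cL f\big),\\
\Sigma(\theta)\xi&=\big(s,\ G,\ G'u-2H[\zeta_2],\ G'v+\tfrac18G''(u,u)-\tfrac12H[\zeta_2]'u+T\big),
\end{align*}
with all fields evaluated at $x$. For the first two coordinates, both limits are clear from $\hat z-z=\eps s$ and $\hat x-x=\eps G+\eps^2P$.

For the last two, note that $x^\pm\to x$ locally uniformly. The first limit follows from \eqref{eq:Eduv} and Lemma \ref{lem:diff}. Apart from the term $O(\eps)$, the right sides of \eqref{eq:du} and \eqref{eq:dv} are polynomials in $w$ of degree at most $3$. By Lemma \ref{lem:diff}, their coefficients converge locally uniformly to those of $\Sigma(\theta)\xi$. As $w$ has moments of all orders, the second limit follows. The last assertion follows from the second limit and Lemma \ref{lem:cov}.
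\end{proof}

\appendix
\section{Moment bounds}\label{app:mom}
This appendix is not used in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:mom}
For every $p\ge2$, the variables $X^n_{i/n}$, $\sqrt nU^n_{i/n}$ and $nV^n_{i/n}$ are bounded in $L^p$, uniformly in $n$ and $i\le n$.
\end{proposition}

\begin{proof}
Write $\E_i$ for the conditional expectation given $(W_t)_{t\le i/n}$. Consider adapted sequences $y_i$ and $\rho_i\ge0$, with $y_0$ a fixed constant and $\E\rho_i^p\le C$. Suppose that $\gamma_i=y_{i+1}-y_i$ satisfies
\begin{equation}\label{eq:crit}
|\E_i\gamma_i|\le C\eps^2(|y_i|+\rho_i),\qquad \E_i|\gamma_i|^p\le C\eps^p(|y_i|+\rho_i)^p.
\end{equation}
Taylor's formula gives
\[
|y+\gamma|^p\le|y|^p+p|y|^{p-2}\langle y,\gamma\rangle+C\big(|y|^{p-2}|\gamma|^2+|\gamma|^p\big).
\]
Hence $\E|y_{i+1}|^p\le(1+C/n)\E|y_i|^p+C/n$, and $\max_{i\le n}\E|y_i|^p$ is bounded in $n$. We apply this three times, each time for all $p\ge2$.

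First, $y_i=X^n_{i/n}$ satisfies \eqref{eq:crit} with $\rho_i=1$, by linear growth. Replacing $n$ by $nm$ bounds $X^{nm}$, and hence $X^{nm,\sigma}$, which has the same law. So $R_i=(1+|X^{nm}_{i/n}|+|X^{nm,\sigma}_{i/n}|)^\nu$ is bounded in every $L^p$, for any $\nu$. Fix $\nu$ large enough for the polynomial bounds of Section 4.

The bounds of Lemma \ref{lem:diff} apply to $f$, $g_a$ and $h_{ab}$. By \eqref{eq:du} and \eqref{eq:Eduv}, the sequence $y_i=\sqrt nU^n_{i/n}$ therefore satisfies \eqref{eq:crit} with $\rho_i=R_i$. Finally, by \eqref{eq:dv} and \eqref{eq:Eduv}, the sequence $y_i=nV^n_{i/n}$ satisfies \eqref{eq:crit} with $\rho_i=R_i+|\sqrt nU^n_{i/n}|^2$.
\end{proof}

\section{Theoretical tools}\label{app:tools}

\subsection{Diffusion approximation}
The next statement is \cite[Theorem 11.2.3]{SV}, in the form of \cite[Corollary 7.4.2]{EK}.

\begin{theorem}\label{thm:SV}
Let $\beta$ be a continuous vector field on $\R^N$, and let $\mathsf a$ be a continuous field of nonnegative definite symmetric matrices. Suppose that the martingale problem with drift $\beta$ and diffusion matrix $\mathsf a$ is well posed for every starting point. For each $n$, let $(\Theta^n_i)_{i\ge0}$ be a homogeneous Markov chain started at $\theta_0$, and let $J_n(\theta)$ denote its increment from the state $\theta$. Assume that, locally uniformly in $\theta$ and for every $\rho>0$,
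\[
n\E\big[J_n\mathbf 1_{|J_n|\le1}\big]\to\beta,\qquad
n\E\big[J_nJ_n^\top\mathbf 1_{|J_n|\le1}\big]\to\mathsf a,\qquad
n\mathbb P(|J_n|\ge\rho)\to0.
\]
Then $(\Theta^n_{[nt]})_{t\ge0}$ converges in law, for the Skorokhod topology, to the solution of the martingale problem started at $\theta_0$.
\end{theorem}

If $n\E|J_n|^4\to0$ locally uniformly, the third condition holds by Markov's inequality. The indicators can then be removed from the first two, since $(|J_n|+|J_n|^2)\mathbf 1_{|J_n|>1}\le2|J_n|^4$. As the limit is continuous, the convergence also holds on $[0,1]$. This is the form used for Theorem \ref{thm:main}.

\subsection{Lyapunov's central limit theorem}
See \cite[Section 27]{Bil}. The case $\mathcal V=0$ is Chebyshev's inequality.

\begin{theorem}\label{thm:lyap}
For each $n$, let $(\chi_{n,j})_j$ be a finite family of independent centered real random variables. If $\sum_j\E\chi_{n,j}^2\to\mathcal V$, and $\sum_j\E|\chi_{n,j}|^p\to0$ for some $p>2$, then $\sum_j\chi_{n,j}\Rightarrow\mathcal N(0,\mathcal V)$.
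\end{theorem}

\end{document}
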